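\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{Strong Shift Equivalence of Baker's Matrices without Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker's matrices $A_k$ and $B_k$ are a classical test case for the conjugacy
problem for shifts of finite type. By a large computer search, Jeandel showed
that they are strong shift equivalent for $k\le 10$ and $k=12$, and that
Ashley's eight-by-eight matrix is strong shift equivalent to $(2)$. We prove
the first equivalence by hand, for every $k$ at once. The proof uses row and
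column operations on small polynomial matrices and a telescoping factorization
of $1+kt$. The same argument settles Ashley's example.
\end{abstract}

\maketitle

The bi-infinite paths in a finite directed graph form a shift of finite type.
Williams \cite{williams} proved that two such shifts are conjugate exactly when
their adjacency matrices are strong shift equivalent (SSE). The more tractable
relation of shift equivalence is strictly weaker \cite{kimroush}, and even very
small examples have been hard to settle. The best known are Baker's matrices
\[
A_k=\mat{1&k+1\\ k&1},\qquad B_k=\mat{1&k(k+1)\\ 1&1}.
\]
They are similar over $\Z$, but their determinant is too negative for the
criteria of Baker \cite{baker83,baker87} and of Choe and Shin \cite{choe}. For
decades they were known to be SSE only for $k\le2$ \cite[\S7.3]{LM}.

Jeandel \cite{jeandel} recently found equivalences for $k\le10$ and $k=12$, and
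one between Ashley's matrix and $(2)$. His proofs are separate lists of matrices
produced by a program, which examined 23 billion matrices for $k=9$. A later
preprint \cite{decidable} announces that conjugacy of mixing shifts of finite
type is decidable. We have not had access to its text and use nothing from it.
It may cover these examples, so we claim no priority for the statements.

Here we give a single elementary argument for all $k$. When edges are given
polynomial weights, $A_k$ and $B_k$ become the same two-vertex graph, except
that a factor $1+kt$ lies on different sides of one vertex. This factor is a
quotient of products of polynomials $1-u$, where each $u$ counts some of the
loops at that vertex. After the vertex is enlarged by some long cycles, each
$1-u$ can be carried across it by rotating a cycle of three vertices. The
argument proves that the equivalences exist. It does not reproduce the matrix
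sizes and step counts of the particular ones listed in \cite{jeandel}.

We work with the polynomial matrices of Boyle and Wagoner \cite{BW}, surveyed in
\cite{BS}. Lemmas~\ref{lem:slide} and~\ref{lem:row} are standard moves in that
setting. Dividing a set of loops out of a vertex is a device used in
\cite{BBG}, and absorbing negative terms into exponentially many paths is
familiar from \cite{BH,KOR}. The plan of factoring an edge weight and then
treating each factor as a vertex is modelled on the multiplicativity and
reciprocity of Mennicke symbols \cite{BMS}.

Section~\ref{sec:background} sets up the moves. Section~\ref{sec:results} states
the results and reduces Baker's problem to one proposition, proved in
Section~\ref{sec:proof}. Ashley's matrix is treated in the appendix.

\section{Background}\label{sec:background}

\subsection{Definitions}

Strong shift equivalence is the equivalence relation on square matrices over
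$\Z_+$ generated by relating $RS$ to $SR$, for rectangular $R,S$ over $\Z_+$.

Put $\N=t\Z_+[t]$. A \emph{loop polynomial} is a polynomial $1-u$ with $u\in\N$.
Inequalities between polynomials are coefficientwise, and $[g]_{<L}$ and
$[g]_{\ge L}$ are the parts of a power series $g$ in degrees $<L$ and $\ge L$.
We write $e_i$ for the unit rows and $f_i$ for the unit columns.

A square matrix $A$ over $\Z_+[t]$ describes a graph: each term $t^l$ of the
\emph{weight} $A_{ij}$, counted with multiplicity, is an edge $i\to j$ of
length $l$.

\begin{defn}
If this graph has no cycle of length zero, $I-A$ is a \emph{presentation}. A
vertex $v$ with $A_{vv}=0$ is \emph{eliminated} by deleting it and replacing
each $A_{ij}$ by $A_{ij}+A_{iv}A_{vj}$. We write $\sim$ for the equivalence
relation generated by eliminations and relabellings of the vertices.
\end{defn}

A presentation defines a shift of finite type \cite{BW}. Its points are the
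bi-infinite paths with integer departure times, where an edge of length $l$
takes $l$ units of time. For an integer matrix $A$, the presentation $I-tA$
gives the usual edge shift. An elimination only fuses each pair of consecutive
edges through $v$, so it is a conjugacy. By Williams' theorem,
\[
I-tA\sim I-tB\quad\Longrightarrow\quad A\text{ and }B\text{ are SSE}.
\]
Eliminations also preserve the determinant.

To modify part of a graph, we keep track of how it is entered and left.

\begin{defn}
A \emph{network} $(D,b,c)$ consists of a presentation $D=I-A$, a row $b$ over
$\Z[t]$ taken modulo the $\Z[t]$-span of the rows of $D$, and a column $c$ over
$\Z[t]$ taken modulo the span of the columns of $D$. Eliminating $v$ replaces
$b_j$ by $b_j+b_vA_{vj}$ and $c_i$ by $c_i+A_{iv}c_v$. We write $\approx$ for
the resulting equivalence relation on networks.
\end{defn}

Negative coefficients are allowed in $b$ and $c$. The two formulas use row or
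column $v$ of $D$ to remove one generator, so they are isomorphisms of the
quotient modules. We note two properties.
\begin{enumerate}
\item[(N1)] If $(D,b,c)\approx(D',b',c')$, then
$(D,\beta b,\gamma c)\approx(D',\beta b',\gamma c')$ for all
$\beta,\gamma\in\Z[t]$. These multipliers matter only modulo $\det D$.
\item[(N2)] Modulo $\Z[t]$, the series $bD^{-1}c$ is invariant under $\approx$.
Indeed, it counts paths through $D$, and eliminating $v$ removes only the term
$b_vc_v$.
\end{enumerate}

\subsection{Moves}

\begin{lemma}[Sliding]\label{lem:slide}
Let $P\in\Z_+[t]$, and suppose that column $v$ of $A$ is $P$ times a column over
$\Z_+[t]$. Dividing this column by $P$ and multiplying row $v$ of $A$ by $P$
gives an equivalent presentation. In a network with $P\mid b_v$, this divides
$b_v$ by $P$ and multiplies $c_v$ by $P$.
\end{lemma}

\begin{proof}
Send everything that enters $v$ to a new vertex $v'$ instead, with weights
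divided by $P$, and join $v'$ to $v$ with weight $P$. Eliminating $v'$ gives the
old network, and eliminating $v$ gives the new one.
\end{proof}

\begin{lemma}[Row and column operations]\label{lem:row}
Let $EM$ arise from a presentation $M$ by adding to one row a
$\Z[t]$-combination of other rows. If $EM$ is a presentation, then
$(M,b,c)\approx(EM,b,Ec)$. For a column operation we have likewise
$(M,b,c)\approx(ME,bE,c)$.
\end{lemma}

\begin{proof}
To \emph{expand} an edge $i\to j$ of length $l$, with $j\ne i$, is to replace it
by the two-edge paths that begin with it. This adds $t^l$ times row $j$ to row
$i$. To prove the lemma in this case, let a new vertex $j'$ take over everything
that leaves $j$, including $c_j$, and join $j$ to $j'$ with weight $1$. Redirect
our edge to $j'$, which does not affect the result of eliminating $j$. Then
eliminate $j'$.

In general, suppose that rows from a set $J$ are added to row $i$, with
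coefficient vector $y_0$. Let $D$ be the principal block on $J$, and $x$ the row
of weights from $i$ to $J$. Expand edges of length $<L$ from $i$ to $J$ until
none is left. This terminates, as there are finitely many paths of length $<L$.
It adds the rows in $J$ with coefficients $y$ of degree $<L$ such that
$x-yD\equiv0\pmod{t^L}$, so $y=[xD^{-1}]_{<L}$. If $L>\deg y_0$, starting from
$x-y_0D$ instead of $x$ gives $y-y_0$ instead of $y$. So $M$ and $EM$ expand to
the same matrix. Columns are symmetric.
\end{proof}

\begin{lemma}[Exchanging a block]\label{lem:exchange}
Let $D$ be a principal block of a presentation $M=I-A$. Suppose that the edges
entering $D$ all come from one outside vertex $i$, with weights $b$, and that
those leaving $D$ all go to one outside vertex $j$, with weights $c$. (We allow
$i=j$.) Let $M'$ be a presentation obtained by replacing $(D,b,c)$ with an
equivalent network $(D',b',c')$ and adjusting $A_{ij}$ so that
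$T=A_{ij}+bD^{-1}c$ is unchanged. Then $M\sim M'$, by an equivalence that
carries the column $f_i$ to $f_i$.
\end{lemma}

\begin{proof}
An elimination in $D$ can be performed in $M$. So can its inverse, with
$b_v=c_v=0$ at the new vertex. Both preserve $T$. We may therefore assume that
$D=D'$, and that $b,c$ have the same classes as $b',c'$. In both matrices,
expand the edges from $D$ to $j$ backwards to a large length, as in the previous
proof. This preserves $T$ and makes $c=c'$. Now $b'=b-yD$ for some $y$, and the
equality of the series $T$ gives $A'_{ij}=A_{ij}+yc$. So $M'$ arises by adding
rows of the block to row $i$, and Lemma~\ref{lem:row} applies. None of these
steps moves $f_i$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Baker matrices}

\begin{theorem}\label{thm:baker}
For every $k\ge1$, the matrices $A_k$ and $B_k$ are SSE over $\Z_+$.
\end{theorem}

This follows from a criterion for moving a factor across a vertex. Given
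$\theta\in(0,1)$, call a loop polynomial $1-a$ \emph{large} if $a(\theta)>1$ and
the exponents occurring in $a$ have greatest common divisor $1$.

\begin{proposition}\label{prop:main}
Fix $\theta\in(0,1)$, a power $\tau$ of $t$, and a loop polynomial $W=1-w$. Call
a loop polynomial $U=1-u$ \emph{admissible} if $U(\theta)>0$ and there is a
power $\sigma$ of $t$ such that
\[
\sigma\equiv\tau\pmod U,\qquad u+\sigma\le w,\qquad W+\sigma\text{ is large}.
\]
Suppose that $F\in\Z_+[t]$ divides $W+\tau$ and is a quotient of products of
admissible polynomials. Then for every loop polynomial $Z$ and every nonzero
$G\in\N$,
\begin{equation}\label{eq:main}
\mat{W&-F\\ -G&Z}\sim\mat{W&-1\\ -FG&Z},
\end{equation}
by an equivalence that carries $f_2$ to $f_2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:baker}]
As $A_1=B_1$, let $k\ge2$. Put
\[
F=1+kt,\qquad G=t^2+(k-1)t^3,\qquad Z=1-t,
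\]
and $w=t+(k^2+k-1)t^2+k(k-1)t^3$. In $I-tA_k$, slide $t$ across vertex $2$, add
$k$ times row $2$ to row $1$, and add $(k-1)t^2$ times column $2$ to column $1$:
\[
I-tA_k\sim\mat{1-t&-k-1\\ -kt^2&Z}\sim\mat{1-t-k^2t^2&-F\\ -kt^2&Z}
\sim\mat{W&-F\\ -G&Z}.
\]
In $I-tB_k$, swap the vertices, slide $t$ across vertex $2$, and add $w-t$ times
column $2$ to column $1$:
\[
I-tB_k\sim\mat{1-t&-1\\ -k(k+1)t^2&Z}\sim\mat{W&-1\\ -FG&Z}.
\]

We apply Proposition~\ref{prop:main} with $\tau=t$. We have
$W+t=F\cdot(1-kt-(k-1)t^2)$, which is negative at $1/k$. So $W+t$ and $W+t^2$
are large for some $\theta<1/k$. For $1\le m\le k$ let
\begin{align*}
U_m&=(1-mt)(1+mt)=1-m^2t^2,\\
U'_m&=(1-mt)(1+(m-1)t)(1+t)=1-(m^2-m+1)t^2-m(m-1)t^3.
\end{align*}
These are admissible with $\sigma=t$, and $1-t$ is admissible with
$\sigma=t^2$. By telescoping,
\[
1+kt=\Bigl(\frac{U_1}{1-t}\Bigr)^{k}\ \prod_{m=1}^{k}\frac{U_m}{U'_m}.\qedhere
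\]
\end{proof}

\subsection{The Ashley example}

With the vertices numbered as in \cite{jeandel}, Ashley's matrix is the
adjacency matrix of the graph
\begin{gather*}
1\to1,2;\qquad 2\to3,6;\qquad 3\to4,7;\qquad 4\to2,5;\\
5\to4,6;\qquad 6\to3,7;\qquad 7\to5,8;\qquad 8\to1,8.
\end{gather*}

\begin{theorem}\label{thm:ashley}
Ashley's matrix and the matrix $(2)$ are SSE over $\Z_+$.
\end{theorem}

Here the factor to be moved is $1+t^2=(1-t^4)/(1-t^2)$. The computation is in
Appendix~\ref{app:ashley}.

\section{Moving a Factor across a Vertex}\label{sec:proof}

We will perturb $W$ to a polynomial $V$ that is congruent to $-\tau$ modulo all
the admissible polynomials occurring in $F$, and then move these one at a time.
As $V$ need not be a loop polynomial, it is carried by a short chain of
vertices.

\subsection{Chains}

A \emph{chain} is an $n\times n$ presentation $C=I-A$ with $A_{i,i+1}=1$, with
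$A_{ij}=0$ for $j>i+1$, and with $A_{ij}\in\N$ for $j\le i$. Its \emph{flag} is
the list $(P_1,\dots,P_n)$ of its leading principal minors. With $P_0=1$,
cofactor expansion along row $i$ gives
\begin{equation}\label{eq:flag}
P_{i-1}-P_i=\sum_{j\le i}A_{ij}P_{j-1}.
\end{equation}
So a list is a flag exactly when $P_{i-1}-P_i\in K(P_1,\dots,P_{i-1})$ for all
$i$, where
\[
K(P_1,\dots,P_m)=\N+\N P_1+\dots+\N P_m.
\]
Write $C[\beta,\gamma]$ for the network $(C,\beta e_1,\gamma f_n)$.

\begin{lemma}\label{lem:flag}
Two chains satisfy $C[1,1]\approx C'[1,1]$ in each of the following cases.
\begin{enumerate}
\item[(a)] They have the same flag.
\item[(b)] The flag of $C'$ is that of $C$ with a term $R$ inserted between
$P_{i-1}$ and $P_i$, and both differences $P_{i-1}-R$ and $R-P_i$ lie in
$K(P_1,\dots,P_{i-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Change one row at a time. By \eqref{eq:flag}, two choices of row $i$ differ
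by a vector supported on the first $i$ places and orthogonal to
$(P_0,\dots,P_{i-1})$. The earlier rows have the same two properties, and their
entries $-1$ let us clear places $i,\dots,2$. What remains is zero, since
$P_0=1$. So Lemma~\ref{lem:row} applies, with $Ef_n=f_n$.

(b) Write the two differences as $\sum_{j\le i}x_jP_{j-1}$ and
$\sum_{j\le i}y_jP_{j-1}$ with $x_j,y_j\in\N$. By (a) we may take
$A_{ij}=x_j+y_j$. Place a new vertex in the chain just after $i$, and let the
edges of weights $y_j$ start there instead of at $i$. The result has the flag of
$C'$, and eliminating the new vertex gives $C[1,1]$.
\end{proof}

Say that a polynomial $P$ \emph{crosses} $C$ if it is invertible modulo $\det C$
and $C[P,1]\approx C[1,P]$. Modulo $\det C$, these polynomials form a
multiplicative group. Indeed, (N1) gives
$C[PP',1]\approx C[P',P]\approx C[1,PP']$, and the multipliers
$\beta=\gamma=P^{-1}$ give $C[1,P^{-1}]\approx C[P^{-1},1]$.

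\subsection{Small perturbations}

We use the submultiplicative norm $\|\sum h_lt^l\|=\sum|h_l|\theta^l$. If $U$ is
a loop polynomial with $U(\theta)>0$, then $\|1/U\|=1/U(\theta)$ is finite.

\begin{lemma}\label{lem:small}
Let $\alpha=1-a$ be a loop polynomial.
\begin{enumerate}
\item[(a)] A polynomial $p$ lies in $K(\alpha)$ if and only if
$p/\alpha\in t\Z_+[[t]]$. In that case $p-\alpha[p/\alpha]_{<L}\in\N$ for all
$L>\deg p$.
\item[(b)] If $\alpha$ is large and $j\ge1$, then $t^j+h\in K(\alpha)$ for every
$h\in\Z[t]$ of sufficiently small norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Necessity holds because $1/\alpha\ge0$. Conversely, with $d=[p/\alpha]_{<L}$
we have $p-d\alpha=[da]_{\ge L}\in\N$.

(b) The coefficient $g_l$ of $t^l$ in $1/\alpha$ counts the sequences of loops
of total length $l$, so $g_{l+m}\ge g_lg_m$. As $\alpha$ is large, it has a
unique root of least modulus, which is simple and lies in $(0,\theta)$. Hence
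$g_l\ge\theta^{-l}$ for all $l$ from some $l_0$ on. Let
$\|h\|<\theta^{j+l_0}$. Since $h$ is integral, $h_l\ne0$ forces $l>j+l_0$, and
then $g_{i-l}\le\theta^{l-j}g_{i-j}$ for all $i$. Thus
$\sum_l|h_l|g_{i-l}\le g_{i-j}$. So $(t^j+h)/\alpha\ge0$, and (a) applies.
\end{proof}

\subsection{Rotating a cycle}

We keep the notation of Proposition~\ref{prop:main}.

\begin{lemma}\label{lem:rotate}
For each admissible $U$ there are large loop polynomials $\alpha,\omega$ with
the following property. Let $\eps\in K(\alpha)\cap K(\omega)\cap K(W)$ have
sufficiently small norm, and suppose that $V=W-\eps$ is congruent to $-\tau$
modulo $U$. Then $U$ crosses every chain $C$ with flag $(W,V)$.
\end{lemma}

\begin{proof}
\emph{Choice of $\alpha$ and $\omega$.} Put $p=w-u-\sigma\in\N$, so that
$W+\sigma=U-p$. For $L>\deg p$ let
\[
a=[p/U]_{<L},\qquad \alpha=1-a,\qquad r=p-aU,\qquad s=(r+\eps)/U.
\]
Then $r\in\N$ by Lemma~\ref{lem:small}(a), $\|r\|\to0$ as $L\to\infty$, and
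\begin{equation}\label{eq:V}
W=U\alpha-r-\sigma,\qquad V=U(\alpha-s)-\sigma.
\end{equation}
The congruence on $V$ makes $s$ a polynomial.

Since $W+\sigma$ is large, $p/U$ exceeds $1$ at $\theta$. Its exponents include
those of $p$ and of $pu$, so their greatest common divisor is $1$. Hence some
value $L_0$ of $L$ gives a large polynomial $\alpha_0$. For $L\ge L_0$ we have
$\alpha_0\in\alpha+\N$, so $\alpha$ is large and $K(\alpha_0)\subset K(\alpha)$.
Moreover $\|us\|\le\|u/U\|\,(\|r\|+\|\eps\|)$. By Lemma~\ref{lem:small}(b) for
$\alpha_0$, we can thus fix $L$, independently of $\eps$, so that
\begin{equation}\label{eq:room}
\sigma-us\in K(\alpha)\quad\text{whenever $\|\eps\|$ is small enough.}
\end{equation}
Next put $R=U\alpha-\sigma$ and
\[
\omega=U-\sigma(1+a+\dots+a^{m-1})=(1+a+\dots+a^{m-1})R+a^mU.
\]
As $\alpha$ is large, we can fix $m\ge2$ so that $\omega$ is large. The second
expression shows that $K(\omega)\subset K(U,R)$.

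\emph{The rotation.} Let $\eps$ be as in the statement. The series
$s/\alpha=(r/\alpha+\eps/\alpha)/U$ lies in $t\Z_+[[t]]$, so $s=x+y\alpha$ with
$x,y\in\N$. Consider
\[
C_1=\mat{U&-1&0\\ 0&\alpha&-1\\ -\sigma&-x&1-y},\qquad
C_2=\mat{U&-\sigma&0\\ 0&\alpha&-1\\ -1&-x&1-y}.
\]
By \eqref{eq:V}, $C_1$ is a chain with flag $(U,U\alpha,V)$. With its vertices
in the order $2,3,1$, the matrix $C_2$ is a chain with flag
$(\alpha,\alpha-s,V)$. Sliding $\sigma$ across vertex $1$, one factor $t$ at a
time, turns $C_1$ into $C_2$. The first row of $C_1$ is $Ue_1-e_2$, and the
first column of $C_2$ is $Uf_1-f_3$. Therefore
\[
C_1[U,1]=(C_1,e_2,f_3)\approx(C_2,e_2,f_3)=C_2[1,U].
\]
Also $U$ is invertible modulo $V$ by \eqref{eq:V}, because $V(0)=1$ makes $t$
invertible. By (N1), it remains to show that
$C_1[1,1]\approx C[1,1]\approx C_2[1,1]$.

\emph{Comparison with $C$.} Each line of the following table is an insertion
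allowed by Lemma~\ref{lem:flag}(b). The fifth uses
$\eps\in K(\omega)\subset K(U,R)$, and the sixth uses \eqref{eq:room}.
\[
\begin{array}{|l|l|ll|}
\hline
\text{Flag}&\text{After insertion}&\multicolumn{2}{l|}{\text{Differences}}\\
\hline
(W,V)&(U,W,V)&u,&p+\sigma\\
(U,W,V)&(U,U\alpha,W,V)&aU,&r+\sigma\\
(U,U\alpha,W,V)&(U,U\alpha,R,W,V)&\sigma,&r\\
(U,U\alpha,V)&(U,U\alpha,R,V)&\sigma,&xU+yU\alpha\\
(U,U\alpha,R,V)&(U,U\alpha,R,W,V)&r,&\eps\\
\hline
(\alpha,V)&(\alpha,\alpha-s,V)&s,&u\alpha+(\sigma-us)\\
(\alpha,V)&(\alpha,W,V)&u\alpha+r+\sigma,&\eps\\
(W,V)&(1,W,V)&0,&w\\
\hline
\end{array}
\]
The first five lines join $C$ to $C_1$. The last three join $C_2$ to
$(\alpha,W,V)$, and $C$ to $(1,W,V)$. Write $\eps=x'+y'W$ with $x',y'\in\N$.
These last two flags belong to the chains
\[
\mat{\alpha&-1&0\\ -r-\sigma&U&-1\\ -x'&0&1-y'}\quad\text{and}\quad
\mat{1&-1&0\\ -p-\sigma&U&-1\\ -x'&0&1-y'}.
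\]
Subtracting $a$ times column $2$ from column $1$ turns the first into the
second. By Lemma~\ref{lem:row} this is an equivalence that fixes $e_1$ and
$f_3$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

We may assume $F\ne1$. Then there is an admissible polynomial, so $W$ is large.
Let $Q$ be the product of the admissible polynomials used to express $F$. Let
$\mathcal L$ be the finite set consisting of $W$ and the polynomials
$\alpha,\omega$ that Lemma~\ref{lem:rotate} attaches to them. With
$q_0=(W+\tau)/F$, put
\[
q=t^j+h,\qquad h=Q\cdot\bigl[(q_0-t^j)/Q\bigr]_{\ge n}.
\]
Then $q$ is a polynomial congruent to $q_0$ modulo $Q$. For fixed $j$ we have
$\|h\|\to0$ as $n\to\infty$, since $\|1/Q\|$ is finite. Choose first $j$ and
then $n$ large. This makes $\|q\|$ as small as we wish, and
Lemma~\ref{lem:small}(b) gives
\[
q\in K(P)\ \text{ for all }P\in\mathcal L,\qquad G-q\in K(W).
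\]
Let $V=W-Fq$, so that $V\equiv-\tau\pmod Q$. Lemma~\ref{lem:rotate} applies with
$\eps=Fq$ to each of our admissible polynomials. By the group property, $F$
crosses every chain with flag $(W,V)$.

It remains to find such a chain inside \eqref{eq:main}. Write $q=x+yW$ and
$G-q=x'+y'W$ with $x,y,x',y'\in\N$, and put $g=1-Z+Fy'$. Consider the
presentations
\[
M=\mat{W&-F&0\\ -x&1-Fy&-1\\ -x'&-g&1},\qquad
M'=\mat{W&-1&0\\ -Fx&1-Fy&-1\\ -Fx'&-g&1}.
\]
Eliminate vertex $3$, and subtract $y+y'$ (for $M$) or $F(y+y')$ (for $M'$)
times row $1$ from row $2$. This gives the two sides of \eqref{eq:main} and
carries $f_3$ to $f_2$.

Let $D$ and $C$ be the upper left $2\times2$ blocks of $M$ and $M'$. They are
entered with weights $b=(x',g)$ and $b'=(Fx',g)$. Both have determinant $V$, and
$C$ is a chain with flag $(W,V)$. Modulo the first row of $C$, the row $b'$ is a
multiple of $e_1$. Sliding $F$ across vertex $2$, and then using that $F$
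crosses $C$, we obtain
\[
(D,Fb,f_2)\approx(C,b',Ff_2)\approx(C,Fb',f_2).
\]
As $F$ is invertible modulo $V$, (N1) gives $(D,b,f_2)\approx(C,b',f_2)$.
Finally, apply Lemma~\ref{lem:exchange} with $i=j=3$. For both matrices
$T=1-(WZ-FG)/V$, by the Schur complement formula. So $M\sim M'$, with $f_3$
fixed.\qed

\section{Conclusion}

The parameter $k$ enters the proof only through a few row and column operations
and the factorization of $1+kt$. Every step is effective, but the perturbation
$q$ has high degree, so the resulting integer matrices are large. The
equivalences between $A_k$ and $B_k$ in \cite{jeandel} use matrices of size at
most $6$. Our argument does not decide whether a bounded size suffices for all
$k$.

\appendix

\section{Ashley's matrix is SSE to $(2)$}\label{app:ashley}

Let $A$ be Ashley's matrix, and put
\[
F=1+t^2,\qquad P=1+t+2t^2,\qquad Z=1-t^3-t^4.
\]
In $I-tA$, eliminate the vertices $3,4,6,7$. Slide a factor $t$ backwards once
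across vertex $1$, twice across $8$, and twice across $5$. In the vertex order
$8,1,5,2$ the result is
\[
M=\mat{1-t&-1&0&0\\ 0&1-t&0&-1\\ -t^3-t^4&0&1-t^2P&-F\\
-2t^5-t^6&0&-3t^5-2t^6&Z}.
\]
Its lower right $2\times2$ block $D$ is entered from vertex $1$ with $b=(0,1)$,
and left towards vertex $8$ with $c=(t^3+t^4,\,2t^5+t^6)^{\mathsf T}$. We
compute
\[
Y:=\det D=1-t^2(1+t)P,\qquad bD^{-1}c=\frac{2t^5+t^6-2t^7}{Y}
=2t^5+\frac{\gamma}{Y},
\]
where $\gamma=t^6+4t^8+6t^9+4t^{10}$.

\emph{Reducing $D$ to one vertex.} Adding $t^5$ times column $2$ to column $1$
turns $D$ into the left side of \eqref{eq:main}, with
\[
W=1-t^2-t^3-2t^4-t^5-t^7,\qquad G=2t^5+2t^6+t^8+t^9.
\]
Take $\theta=3/4$ and $\tau=\sigma=t^3$. Then $W+t^3=F\cdot(1-2t^2-t^5)$ is
large, and $1-t^4$ and $1-t^2$ are admissible. Their quotient is $F$.
Proposition~\ref{prop:main}, a column operation and an elimination give
\[
D\sim\mat{W&-1\\ -FG&Z}\sim\mat{1&-1\\ Y-Z&Z}\sim(Y),
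\]
and carry $f_2$ to $1$. Since $bD^{-1}f_2=(1-t^2P)/Y$, (N2) shows that they
carry $b$ to $1-t^2P\equiv t^3P\pmod Y$. Sliding $t^2P$ and then $t$ across the
single vertex turns this entering weight into $1$. By (N2) again,
$(D,b,c)\approx((Y),1,\gamma)$. Lemma~\ref{lem:exchange} now gives
\[
M\sim\mat{1-t&-1&0\\ -2t^5&1-t&-1\\ -\gamma&0&Y}.
\]

\emph{Collapsing the chain.} Put $\Delta=1-2t$ and $R=(1-t)^2-t^5$. The last
matrix is a chain with flag $(1-t,R-t^5,\Delta)$. With $d=t^2(1+t+t^2)^2$ we
have $t^2-2t^5=dR+(t^5d-t^8)\in K(R)$. So Lemma~\ref{lem:flag}(b) allows the
following insertions.
\[
\begin{array}{|l|l|ll|}
\hline
\text{Flag}&\text{After insertion}&\multicolumn{2}{l|}{\text{Differences}}\\
\hline
(\Delta)&(1-t,\Delta)&t,&t\\
(1-t,\Delta)&(1-t,R,\Delta)&t(1-t)+t^5,&t^2-t^5\\
(1-t,R,\Delta)&(1-t,R,R-t^5,\Delta)&t^5,&t^2-2t^5\\
(1-t,R-t^5,\Delta)&(1-t,R,R-t^5,\Delta)&t(1-t)+t^5,&t^5\\
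\hline
\end{array}
\]
The second line uses $t^2-t^5=(t^2+t^3+t^4)(1-t)$. Hence $I-tA\sim(1-2t)$,
which proves Theorem~\ref{thm:ashley}.\qed

\end{document}
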